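# A short proof of the semistability of amalgamated products and HNN-extensions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The fundamental group at an end of a finitely presented group $G$ is defined by means of a base ray, and semistability at infinity guarantees that the choice of ray does not matter. It also implies that $H^2(G;\mathbb ZG)$ is free abelian [4]. Whether every finitely presented group has this property is a long-standing question; the known cases are collected in [8].

Many of these cases are reached by decomposing a group into simpler ones. Mihalik treated splittings over finite groups in [7]. His results in [6] cover splittings over infinite finitely generated groups when the factors have one or two ends. The general combination theorem is due to Mihalik and Tschantz. It was announced in [10], together with an application to one-relator groups, and its proof occupies the 86-page memoir [11]. We know of no other proof in the literature. Here we give a short one.

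A *proper ray* in a connected, locally finite complex is a map from $[0,\infty)$ under which compact sets have compact preimages. Two proper rays determine the same *end* if, for each compact set, they eventually lie in the same component of its complement. The complex is *semistable at infinity* if proper rays with the same end are always properly homotopic. A finitely presented group is semistable at infinity if the universal cover of a finite complex with that fundamental group is. The choice of finite complex is immaterial [3, Chapter 16].

We write $A*_HB$ for an amalgamated product, and $A*_H$ for the HNN-extension determined by two embeddings of $H$ in $A$.

**Theorem 1** (Mihalik–Tschantz). *Let $A$ and $B$ be finitely presented groups that are semistable at infinity, and let $H$ be finitely generated. Then every amalgamated product $A*_HB$ and every HNN-extension $A*_H$ is semistable at infinity.*

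Our argument treats both cases, and any finite graph of such groups, at once. It places no restriction on numbers of ends, and it assumes no special case of the theorem. Besides elementary topology and Bass–Serre theory [13], it uses three standard results, each stated where it is needed: the Mittag-Leffler description of semistability, Dunwoody's accessibility theorem, and the Dicks–Dunwoody theory of nested cuts.

Two ideas come from Mihalik and Tschantz: to work with half-spaces, and to control their ends by accessibility. Lemma 4 below takes the place of the excluded configuration in [10, Figure 1]. They adapt Dunwoody's proof to half-spaces, whereas we apply his theorem as it stands and make a count of a kind familiar in accessibility theory (compare [1, Chapters III and IV]). Nested cuts of half-spaces are also used by Shepherd [14] and by Mihalik and Shepherd [9], to make half-spaces one-ended. The main saving here is that we construct no proper homotopies. We extend sections of a covering space instead, and the patching of homotopies is replaced by a finiteness argument. That argument resembles the classical proof that a continuum is locally connected if it has a basis of open sets with finite boundaries.

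## 2. Outline of proof

Let $G$ be the fundamental group of a finite graph of groups. Assume that the vertex groups are finitely presented and semistable at infinity, and that the edge groups are finitely generated. We use the usual graph of spaces (compare [12]). Take a finite connected complex for each vertex group. For each edge group take a finite wedge of circles $\Theta$ representing its generators, and attach $\Theta\times[-1,1]$ by piecewise linear maps realizing the two embeddings. The result has fundamental group $G$. Triangulate it so that each $\Theta\times\{0\}$ is a subcomplex, and let $Z$ be its universal cover.

The components of the preimages of the graphs $\Theta\times\{0\}$ are pairwise disjoint connected graphs $\Gamma_e$, indexed by the edges of the Bass–Serre tree $T$. They divide $Z$ into subcomplexes $X_v$, indexed by the vertices of $T$. Two of these meet only when their indices are joined by an edge $e$, and then they meet in $\Gamma_e$. The stabilizers $G_v$ and $G_e$ act freely and cocompactly on $X_v$ and $\Gamma_e$. Since $G_v$ embeds in $G$, each $X_v$ is simply connected, and so it is semistable at infinity.

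An edge $e$ divides $T$ in two. The union $P$ of the $X_v$ on one side is a *half-space* with *boundary* $\Gamma_e$. It is $G_e$-invariant, and it is simply connected by van Kampen's theorem.

In §3 we restate semistability in terms of an arbitrary covering space $W$ of the complement of a finite subcomplex. The condition, which we call tameness, is that each end has a single neighborhood over which all sections of $W$ defined near that end extend. In §4 we show that finitely many $G_e$-orbits of cuts separate the ends of $P$ that are approached by $\Gamma_e$.

In §5 we attach tame half-spaces to a vertex space and show that the union is tame. The point is to consider the set on which a section agrees with one of its local extensions. By §4 there are only finitely many obstructions to extending such a set to a cut of the union, and no cut of the union can divide an end. So, near a given end, only finitely many patterns of agreement occur, and one neighborhood serves for all sections. An induction along $T$ finishes the proof.

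## 3. Cuts, ends, and sections

Let $P$ be a connected subcomplex of $Z$. We identify a set of vertices of $P$ with the full subcomplex of $P$ that it spans. Such a set $c$ is a *cut* if only finitely many edges of $P$ *cross* it, that is, join it to its complement $c^*$. Cuts form a Boolean algebra. Each cut has finitely many components, and these are cuts.

An end *lies in* a cut $c$, and $c$ is a *neighborhood* of that end, if its rays eventually stay in $c$. The space $\mathcal E(P)$ of ends is compact, Hausdorff and totally disconnected. Its clopen subsets are the sets of ends lying in cuts. Two cuts contain the same ends exactly when they differ by a finite set.

If $Q\subseteq P$ is a connected subcomplex, then cuts of $P$ restrict to cuts of $Q$, and there is a continuous map $\mathcal E(Q)\to\mathcal E(P)$. We call its point preimages *fibers*. Disjoint closed subsets of $\mathcal E(P)$ are separated by a cut. Adjusting that cut by finitely many vertices gives the following two facts.

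**(E1)** If a cut $U$ of $Q$ contains the fiber over $y\in\mathcal E(P)$, then $V\cap Q\subseteq U$ for some neighborhood $V$ of $y$.

**(E2)** If a cut $b$ of $Q$ contains or misses each fiber, then $b$ is the restriction of a cut of $P$.

Now let $C$ be a finite set of vertices of $Z$, let $Z-C$ be the full subcomplex on the other vertices, and let $W\to Z-C$ be a covering space, not necessarily connected. A *section* will mean a continuous section of $W$ over a subcomplex of $Z-C$.

For sections $s$ and $t$, let $[s=t]$ be the set of vertices at which both are defined and agree. It is a union of components of their common domain. So if that domain is a cut of $Q$, then $[s=t]$ is a cut of $Q$. We say that $s$ and $t$ *agree at an end* if the end lies in $[s=t]$.

A neighborhood $U$ of $x\in\mathcal E(P)$ is *good* if it misses $C$ and every section over a neighborhood of $x$ agrees at $x$ with a section over $U$. Smaller neighborhoods of $x$ are then good too. We call $P$ *tame* if each of its ends has a good neighborhood. For example, if $P$ is simply connected and misses $C$, then every section over a connected subcomplex of $P$ extends over $P$, and $P$ is tame.

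**Lemma 2.** *If $P$ is semistable at infinity, then $P$ is tame for every $C$ and $W$. If $Z$ is tame for every $C$ and $W$, then $Z$ is semistable at infinity.*

*Proof.* Let $r$ be a proper edge path ray in $P$ with end $x$. Exhaust the vertices of $P$ by finite sets $C_0\subseteq C_1\subseteq\cdots$, and let $U_n$ be the component of $P-C_n$ containing $x$. Transport base points along $r$. We use the standard fact that $P$ is semistable at infinity if and only if, for every such $r$ and every $m$, the images $\Pi_n$ of $\pi_1(U_n)$ in $\pi_1(U_m)$, for $n\ge m$, are eventually constant [3, §16.1], [5].

Suppose $U_m$ misses $C$, and let $\Phi$ be the set of points of $W$ above the base point of $U_m$. Sections over $U_n$ correspond to points of $\Phi$ fixed by $\Pi_n$, and two such sections agree at $x$ exactly when they give the same point. Hence $x$ has a good neighborhood if and only if the increasing sets $\operatorname{Fix}(\Pi_n)\subseteq\Phi$ are eventually constant. This proves the first statement.

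For the second, take $P=Z$ and $C=C_m$. Over $U_m$ let $W$ be the disjoint union of the coverings belonging to the subgroups $\Pi_n$, and let $W$ be trivial elsewhere. Each $\Pi_n$ is then the stabilizer of a point of $\Phi$. So if $\operatorname{Fix}(\Pi_k)=\operatorname{Fix}(\Pi_n)$ for all $n\ge k$, then $\Pi_k=\Pi_n$ for all $n\ge k$. ∎

## 4. Ends of half-spaces

Cuts $c$ and $d$ are *nested* if one of $c$, $c^*$ is disjoint from one of $d$, $d^*$. We need the following results.

**(A)** (Dunwoody [2].) A finitely presented group acts without inversions on a tree with finite edge stabilizers, in such a way that each vertex stabilizer is finitely generated and has at most one end.

**(B)** (Dicks and Dunwoody [1, Theorem II.2.20].) If a group $K$ acts on a connected graph, then the Boolean algebra of cuts is generated by a $K$-invariant set of pairwise nested cuts.

**(C)** (The structure tree [1, §II.1].) Let $c$ be a nonempty proper cut of such a graph. Suppose that its $K$-translates are pairwise nested, and that only finitely many of them separate any two given vertices. Then there are a $K$-tree and an equivariant map $\phi$ from the vertices of the graph to the vertices of the tree with this property: the edges of the tree correspond bijectively to the pairs $\{gc,gc^*\}$, and $gc$ and $gc^*$ are the preimages of the two sides of the corresponding edge.

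We also use the standard fact that if a finitely generated group splits as a finite graph of groups with finite edge groups, then the vertex groups are finitely generated.

Fix a finitely presented group $A$ and a tree $S$ as in (A). Call a subgroup of $A$ *elliptic* if it fixes a vertex of $S$. Finite subgroups are elliptic.

Let $K\le A$ be finitely generated. It has a minimal invariant subtree of $S$, with finite quotient, and every elliptic subgroup of $K$ fixes a vertex of this subtree. An infinite subgroup fixes at most one vertex. It follows that each elliptic subgroup of $K$ lies in a maximal one, and that the maximal ones are finitely generated and form finitely many conjugacy classes in $K$.

Give the class of a maximal elliptic subgroup $M$ the *weight* $(1,0)$ if $M$ is infinite and $(0,|M|)$ if $M$ is finite. Let $w(K)$ be the sum of the weights of these classes. Let $\beta(K)$ be the rank of the group of homomorphisms $K\to\mathbb Z$ that vanish on all elliptic subgroups. The *complexity* of $K$ is $(\beta(K),w(K))\in\mathbb N^3$. Weights and complexities are ordered lexicographically.

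**Lemma 3.** *Suppose $K=K_1*_F$, or $K=K_1*_FK_2$ with $F\neq K_1,K_2$, where $F$ is finite. Suppose that each elliptic subgroup of $K$ fixes a vertex of the Bass–Serre tree $S'$ of this splitting. Then $K_1$ has smaller complexity than $K$.*

*Proof.* Since $F$ is finite and elliptic subgroups are conjugate into the factors, $\beta(K)$ equals $\beta(K_1)+1$ or $\beta(K_1)+\beta(K_2)$, respectively. So we may assume that $K$ is an amalgam with $\beta(K_2)=0$, and we must show that $w(K_1)<w(K)$.

Call a maximal elliptic subgroup of $K_j$ *ordinary* if it is not conjugate in $K_j$ to $F$. Let $w_j$ be the total weight of the ordinary classes of $K_j$. An ordinary subgroup fixes no edge of $S'$, so it fixes exactly one vertex. It is therefore maximal elliptic in $K$, and distinct ordinary classes of the two factors remain distinct in $K$. Thus $w(K)\ge w_1+w_2$.

Next, $K_2$ has an ordinary subgroup. If $K_2$ is elliptic, it is one itself. Otherwise the quotient of its minimal subtree of $S$ has an edge, and is a tree because $\beta(K_2)=0$. By minimality, the group at each leaf properly contains its edge group, and so fixes just one vertex of the subtree. Two leaves give two nonconjugate maximal elliptic subgroups, and at least one is ordinary.

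Hence $w(K)>w_1$. This finishes the proof unless $F$ is maximal elliptic in $K_1$, in which case $w(K_1)=w_1+(0,|F|)$. If then $F$ is not maximal elliptic in $K_2$, it lies properly in an ordinary subgroup of $K_2$. So $w_2>(0,|F|)$, and we are done.

Finally, suppose $F$ is maximal elliptic in both factors, and let $M\le K$ be an elliptic subgroup containing $F$. Then $M$ fixes a vertex $u$ of $S'$, and $F$ fixes the path from its own edge to $u$. All edge stabilizers have order $|F|$, so $F$ is the stabilizer of an edge at $u$. It is thus maximal elliptic in $K_u$, and $M=F$. So $F$ is maximal elliptic in $K$. As it fixes an edge, it is not conjugate to an ordinary subgroup. Therefore $w(K)\ge w_1+w_2+(0,|F|)>w(K_1)$. ∎

Now let $P$ be a half-space with boundary $\Gamma=\Gamma_e$. Put $H=G_e$ and choose a vertex $z\in\Gamma$. For $K\le H$, let $\Lambda K\subseteq\mathcal E(P)$ be the set of ends whose neighborhoods all contain infinitely many points of $Kz$. This does not depend on $z$. If $\Delta\subseteq P$ is a connected $K$-invariant subgraph with finite quotient, then $\Lambda K$ is the image of $\mathcal E(\Delta)$. In particular, $\Lambda H$ is the image of $\mathcal E(\Gamma)$.

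**Lemma 4.** *There are finitely many cuts of $P$ whose $H$-translates separate every pair of distinct ends in $\Lambda H$.*

*Proof.* Let $X_v$ be the vertex space of $P$ containing $\Gamma$, and use the complexity defined by $A=G_v\ge H$. We prove the statement with $H$ replaced by any finitely generated $K\le H$, by induction on complexity.

We may assume that $\Lambda K$ has at least two points. By (B), two of them are separated by a cut $c$ whose $K$-translates are nested. Since $K$ acts freely, the stabilizer of $\{c,c^*\}$ is finite, and each edge of $P$ crosses only finitely many translates of $c$. So (C) provides a tree $S'$ and a map $\phi$. Subdivide the edges of $S'$ if there are inversions. Then $K$ has one orbit of edges in $S'$, with finite stabilizers.

A finitely generated $M\le K$ fixes a vertex of $S'$ if and only if no translate of $c$ has infinitely many points of $Mz$ on both sides. Indeed, suppose $M$ fixes $u$. An edge $f$ separates $g\phi(z)$ from $u$ only when $g^{-1}f\subseteq[u,\phi(z)]$, and this holds for only finitely many $g\in M$. If instead $M$ fixes no vertex, it contains a hyperbolic element [13, I.6.5]. Any edge on its axis has infinitely many orbit points on both sides.

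By the choice of $c$, then, $K$ fixes no vertex of $S'$. On the other hand, a maximal elliptic subgroup of $K$ lies in a finitely generated group $A_0\le A$ with at most one end. For any cut $d$ of $P$, the set $\{a\in A_0: az\in d\}$ is a cut of the Cayley graph of $A_0$, so it is finite or cofinite. Thus every elliptic subgroup of $K$ fixes a vertex of $S'$.

By Lemma 3, the vertex stabilizers $K_u$ of $S'$ have smaller complexity than $K$, so the inductive hypothesis applies to them. They form at most two conjugacy classes. It therefore suffices to show that distinct ends $y,y'\in\Lambda K$ that are separated by no translate of $c$ lie in a common $\Lambda K_u$.

Choose a connected $K$-invariant subgraph $\Delta\subseteq P$ that contains $z$ and has finite quotient. Let $r$ and $r'$ be proper edge path rays in $\Delta$ from $z$ to $y$ and $y'$. The edges of $S'$ whose cuts separate $z$ from $y$, or equivalently from $y'$, form a geodesic segment or ray starting at $\phi(z)$.

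Suppose they form a ray. Then there are infinitely many translates of $c$ that are crossed by both $r$ and $r'$. The edges crossing $c$ lie in a finite connected subgraph, and its translates join $r$ to $r'$ outside any given finite set. This contradicts $y\ne y'$.

So they form a segment, ending at a vertex $u$, and $y$ and $y'$ lie on the same side of every edge as $u$. Extend $\phi$ by sending edges to geodesics. The path $\phi r$ cannot stay forever in one component of $S'-u$, so infinitely many edges of $r$ have $u$ in their image. The edges of $\Delta$ with this property form finitely many $K_u$-orbits, because $\Delta/K$ is finite and each edge has finite image. Hence $r$ returns infinitely often to within a bounded distance of $K_uz$, and $y\in\Lambda K_u$. Likewise $y'\in\Lambda K_u$. ∎

## 5. Proof of the main theorem

Fix $C$ and $W$ as in §3. The *trace* of a cut on a set of ends is the subset of those ends that lie in the cut.

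**Lemma 5.** *Let $P$ be a tame half-space with boundary $\Gamma$, and let $U$ be a cut of $\Gamma$ that misses $C$. Consider all the cuts $[s=\sigma]$ of $\Gamma$, where $s$ is a section over $U$ and $\sigma$ is a section over some cut of $P$. They can be divided into finitely many classes so that the symmetric difference of any two in the same class is the restriction of a cut of $P$.*

*Proof.* We show two things about the fibers of $\mathcal E(\Gamma)\to\mathcal E(P)$.

1. On each fiber, the cuts $[s=\sigma]$ have only finitely many traces.
2. With finitely many exceptions, a fiber is contained in or missed by each of these cuts.

We can then classify the cuts by their traces on the exceptional fibers, and the lemma follows from (E2).

For (1), let $N$ be a good neighborhood of $y\in\mathcal E(P)$. If $y$ is not in the domain of $\sigma$, the trace on the fiber over $y$ is empty. Otherwise $\sigma$ agrees at $y$ with a section $t$ over $N$, and the trace is that of $[s=t]$. This is a union of some of the finitely many components of $U\cap N$.

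For (2), let $c_1,\dots,c_k$ be the cuts given by Lemma 4. Choose three finite connected subcomplexes of $P$:

- $L$, containing each simplex that meets both sides of some $c_j$, with $L\cap\Gamma$ nonempty and connected;
- $L'\supseteq L$, in which every loop of $L$ is null-homotopic;
- $D$, containing $C\cap P$ and the edges of $\Gamma$ that cross $U$.

For all but finitely many $h\in H$, the complex $hL'$ misses $D$. For these $h$, the connected complex $D$ lies on one side of $hc_j$. Call the other side *remote*. Two ends in $\Lambda H$ that lie in no remote cut must be separated by one of the finitely many remaining translates $hc_j$. So there are only finitely many such ends. Ends outside $\Lambda H$ have empty fibers. It remains to consider an end $y$ that lies in a remote side $c$ of some $hc_j$.

Put $R=c\cup hL$ and $R^*=c^*\cup hL$. A path can leave $c$ or $c^*$ only through $hL$, so $R$, $R^*$ and $R\cap\Gamma$ are connected. Also $R\cup R^*=P$ is simply connected and $R\cap R^*=hL$. By van Kampen's theorem, $\pi_1(R)$ is normally generated by loops in $hL$. These are null-homotopic in $hL'$, and $R\cup hL'$ misses $C$. So $W$ is trivial over $R$.

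No edge of the connected graph $R\cap\Gamma$ crosses $U$, so this graph either misses $U$ or lies in $U$. In the first case, $[s=\sigma]$ misses the fiber over $y$. In the second, $s$ extends from $R\cap\Gamma$ to a section $t$ over $R$. Then $[s=\sigma]\cap c$ is the restriction of the cut $[t=\sigma]\cap c$ of $P$, so it contains or misses that fiber. ∎

**Lemma 6.** *Let $X=X_v$. For each $i$ in some set of edges at $v$, let $P_i$ be the half-space with boundary $\Gamma_i$ that does not contain $X$. If every $P_i$ is tame, then $Y=X\cup\bigcup_iP_i$ is tame.*

*Proof.* The $P_i$ are pairwise disjoint, and $P_i\cap X=\Gamma_i$. Call $i$ *generic* for a cut $U$ of $X$ if $P_i$ misses $C$ and $\Gamma_i$ lies in $U$ or in $U^*$. All but finitely many $i$ are generic. If $i$ is generic and $\Gamma_i\subseteq U$, then any section over $U$ extends from $\Gamma_i$ over the simply connected complex $P_i$.

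Let $\varepsilon$ be an end of $Y$, and let $\Omega\subseteq\mathcal E(X)$ and $\Omega_i\subseteq\mathcal E(P_i)$ be the fibers over it. If $\Omega$ is empty, then by (E1) some connected neighborhood of $\varepsilon$ misses $X$, and so lies in a single $P_i$. The tameness of $P_i$ then supplies a good neighborhood. So assume $\Omega\ne\emptyset$, and let $\Sigma$ be the set of all sections over neighborhoods of $\varepsilon$.

**Step 1.** *There is a cut $U$ of $X$, containing $\Omega$ and missing $C$, such that each $\sigma\in\Sigma$ agrees at every end in $\Omega$ with a single section $s_\sigma$ over $U$.*

Let $x\in\Omega$. By Lemma 2, $x$ has a good neighborhood $U_x$ in $X$. For each $\sigma\in\Sigma$, choose a section $s_\sigma$ over $U_x$ that agrees with $\sigma$ at $x$. Put $b_\sigma=[s_\sigma=\sigma]$, a cut of $X$ containing $x$. We claim that the $b_\sigma$ have only finitely many traces on $\Omega$.

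If $i$ is generic for $U_x$, then $b_\sigma\cap\Gamma_i$ is the restriction of a cut of $P_i$. Indeed, either it is empty, or $s_\sigma$ extends to a section $t$ over $P_i$ and the cut $[t=\sigma]$ will do. Apply Lemma 5 to the finitely many other $i$. This divides $\Sigma$ into finitely many classes with the following property. If $\sigma$ and $\tau$ are in the same class and $b$ is the symmetric difference of $b_\sigma$ and $b_\tau$, then for every $i$ we have $b\cap\Gamma_i=d_i\cap\Gamma_i$ for some cut $d_i$ of $P_i$.

For all but finitely many $i$, the graph $\Gamma_i$ lies in $b$ or in $b^*$, and we may take $d_i=P_i$ or $d_i=\emptyset$. Then $b\cup\bigcup_i d_i$ is a cut of $Y$ that restricts to $b$. All ends in $\Omega$ map to the one end $\varepsilon$, so $b$ contains or misses $\Omega$. It does not contain $x$, so it misses $\Omega$. Thus $b_\sigma$ and $b_\tau$ have the same trace on $\Omega$, which proves the claim.

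The intersection of these finitely many traces is a neighborhood of $x$ in $\Omega$. So we can shrink $U_x$, independently of $\sigma$, until $s_\sigma$ agrees with $\sigma$ at every end of $\Omega$ that lies in $U_x$. Finitely many of the $U_x$ cover the compact set $\Omega$. Make them disjoint by taking differences, and delete finitely many vertices so that no edge joins two of them. Let $U$ be their union, and combine the sections.

**Step 2.** *For each $i$ there is a cut $N_i$ of $P_i$, containing $\Omega_i$ and missing $C$, such that $N_i\cap\Gamma_i\subseteq U$ and each $s_\sigma$ extends from $N_i\cap\Gamma_i$ over $N_i$.*

Let $N$ be a good neighborhood of an end $y\in\Omega_i$, and let $t_\sigma$ be a section over $N$ that agrees with $\sigma$ at $y$. An end of $\Gamma_i$ over $y$ maps into $\Omega$. It therefore lies in $N\cap U\cap\Gamma_i$, and $t_\sigma$, $\sigma$ and $s_\sigma$ all agree at it.

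Let $U'$ be the union of the components of $N\cap U\cap\Gamma_i$ that contain an end over $y$. Then $U'$ does not depend on $\sigma$, and $t_\sigma=s_\sigma$ on $U'$. By (E1) we can shrink $N$ so that $N\cap\Gamma_i\subseteq U'$. Now cover $\Omega_i$ by finitely many such neighborhoods and combine them as in Step 1.

**Step 3.** *The end $\varepsilon$ has a good neighborhood.*

By (E1), choose a connected neighborhood $V$ of $\varepsilon$ such that $V\cap X\subseteq U$, and $V\cap P_i\subseteq N_i$ for the finitely many $i$ that are not generic for $U$. We may assume that $V$ misses $C$.

Let $\sigma\in\Sigma$. For nongeneric $i$, Step 2 extends $s_\sigma$ over $V\cap P_i$. For generic $i$ with $\Gamma_i\subseteq U$, it extends over all of $P_i$. For the remaining $i$, the set $V$ misses $\Gamma_i$. Since $V$ is connected and meets $X$, it then misses $P_i$.

So $s_\sigma$ extends from $V\cap X$ to a section over $V$. This section agrees with $\sigma$ at the ends in the nonempty set $\Omega$, and hence at $\varepsilon$. Thus $V$ is good. ∎

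*Proof of Theorem 1.* Fix $C$ and $W$. Let $P$ be a half-space, and let $X_v$ be its vertex space containing the boundary. Only finitely many vertex spaces meet $C$. So there is a least $n\ge0$ such that every $X_u\subseteq P$ with $d(u,v)\ge n$ in $T$ misses $C$. We show by induction on $n$ that $P$ is tame.

If $n=0$, then $P$ is simply connected and misses $C$, so it is tame. If $n>0$, then $P$ is obtained from $X_v$ by attaching half-spaces with smaller values of $n$, and Lemma 6 applies.

Finally, $Z$ is obtained from any one vertex space by attaching half-spaces, so it is tame by Lemma 6. Since $C$ and $W$ were arbitrary, Lemma 2 shows that $Z$, and hence $G$, is semistable at infinity. ∎

## References

1. W. Dicks and M. J. Dunwoody, *Groups acting on graphs*, Cambridge Univ. Press, Cambridge, 1989.
2. M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. **81** (1985), 449–457.
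3. R. Geoghegan, *Topological methods in group theory*, Graduate Texts in Math., vol. 243, Springer, New York, 2008.
4. R. Geoghegan and M. Mihalik, *Free abelian cohomology of groups and ends of universal covers*, J. Pure Appl. Algebra **36** (1985), 123–137.
5. M. Mihalik, *Semistability at the end of a group extension*, Trans. Amer. Math. Soc. **277** (1983), 307–321.
6. ———, *Semistability at $\infty$ of finitely generated groups and solvable groups*, Topology Appl. **24** (1986), 259–269.
7. ———, *Semistability at $\infty$, $\infty$-ended groups and group cohomology*, Trans. Amer. Math. Soc. **303** (1987), 479–485.
8. ———, *A manual for ends, semistability and simple connectivity at infinity for groups and spaces*, arXiv:2507.17060.
9. M. Mihalik and S. Shepherd, *Splittings of one-ended groups with one-ended halfspaces*, arXiv:2308.06218.
10. M. Mihalik and S. Tschantz, *Semistability of amalgamated products, HNN-extensions, and all one-relator groups*, Bull. Amer. Math. Soc. (N.S.) **26** (1992); arXiv:math/9201264.
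11. ———, *Semistability of amalgamated products and HNN-extensions*, Mem. Amer. Math. Soc. **98** (1992), no. 471.
12. G. P. Scott and T. Wall, *Topological methods in group theory*, London Math. Soc. Lecture Note Ser., vol. 36, Cambridge Univ. Press, 1979, pp. 137–203.
13. J.-P. Serre, *Trees*, Springer-Verlag, Berlin and New York, 1980.
14. S. Shepherd, *Semistability of cubulated groups*, arXiv:2203.11244.
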